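# Isospectral Shimura varieties and the archimedean analogue of Tate's conjecture

Claude

*Autonomous unpublished manuscript*

**Introduction**

Our purpose is to find out when the spectrum of a compact Riemann surface, or of a compact locally symmetric variety, determines its arithmetic. D. Prasad and Rajan ([PRa]) proposed an archimedean analogue of Tate's conjecture: if two compact Riemann surfaces are isospectral, the Jacobian of one should be isogenous to an $\mathrm{Aut}(\mathbb C)$-conjugate of the Jacobian of the other. They checked this for the examples of Vignéras and for Sunada's construction with a holomorphic group action. Rajan ([R1], [R2]) then asked whether strong isospectrality of congruence quotients determines their Hasse–Weil zeta functions, and verified this for pairs that he built from quaternion algebras.

To our knowledge, the earlier results on these questions all concern pairs given by a known construction. We assume only that the spectra agree. Theorem 4.2 answers Rajan's question for compact Shimura varieties of abelian type attached to simple adjoint groups: two such varieties which are representation equivalent have the same zeta function over a finite extension of their reflex field. Theorem 5.2 proves the conjecture of Prasad and Rajan for congruence surfaces, and no conjugation is needed. Theorem 5.3 shows that the conjecture is false in general, even for curves over $\bar{\mathbb Q}$. In dimension greater than one we need more than the Laplace spectrum on functions, and our conclusion concerns the whole Shimura variety rather than each component.

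The idea comes from the stabilisation of the geometric side of the trace formula, as organised by Moeglin and Waldspurger ([MW]). They stabilise one semisimple class at a time. They also use the global transfer factor to make the transfer at a finite set of places canonical. This lets us place the two level structures in common spaces, one for each endoscopic datum, even when the two groups are not isomorphic. We then read the stabilised formula backwards and recover each endoscopic term from the sum. In the untwisted elliptic case that we need, the formula itself is due to Langlands, Shelstad and Kottwitz.

Section 1 fixes the setting. Section 2 recalls two stabilised formulas, the second being that of Kisin, Shin and Zhu for the trace of Frobenius. Section 3 separates the endoscopic terms. It uses generic elements in the manner of G. Prasad and Rapinchuk ([PR], see also [BPR]), who applied them to commensurability. The difficulty is that integral elements detect only some normal subgroups of an endoscopic group, so we have to work with singular elements. Section 4 shows that the elements occurring in the trace of Frobenius lie in these subgroups. Section 5 treats Riemann surfaces. The closest recent work there is that of Katz and McReynolds on spectral rigidity of congruence surfaces ([KM]), and we claim no novelty for Lemma 5.1.

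## 1. Definitions

### 1.1. Shimura varieties

Let $D$ be a Hermitian symmetric domain and $\mathcal G$ the identity component of its group of holomorphic automorphisms. For $i=1,2$, we are given:

- an absolutely simple, adjoint, anisotropic group $G_i$ over a totally real field $F_i$;
- a Shimura datum $(\mathrm{Res}_{F_i/\mathbb Q}G_i,X_i)$ of abelian type, and an identification of $D$ with a component of $X_i$;
- a neat compact open subgroup $K_i$ of the finite adelic points of $G_i$.

Here *neat* means that there is a prime $q$ such that, for every $k\in K_i$, the eigenvalues of $\mathrm{Ad}(k_q)$ generate a torsion-free group.

The group $G_i$ has type $A$, $B$, $C$ or $D$. We have $G_i(F_{i,\infty})^0=\mathcal G\times\mathcal C_i$ with $\mathcal C_i$ compact. Let $Sh_i$ be the canonical model at level $K_i$. It is smooth and projective. Let $R_i$ be the representation of $\mathcal G$ on
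$$L^2(G_i(F_i)\backslash G_i(\mathbb A_{F_i})/\mathcal C_iK_i)=\bigoplus L^2(\Lambda\backslash\mathcal G),$$
where the sum is over the components $\Lambda\backslash D$ of $Sh_i(\mathbb C)$. Until the end of Section 4 we assume that the two varieties are representation equivalent:

**(Hyp)** *the representations $R_1$ and $R_2$ are isomorphic.*

### 1.2. Comparison of the two groups

**Lemma.** *We may identify $F_1$ and $F_2$ with one field $F$. There is an inner twist $\psi:G_1\to G_2$ and, at each real place, an isomorphism in the inner class of $\psi$, such that these isomorphisms induce the identity on $\mathcal G$.*

Proof. The trace of $R_i$ is a sum of orbital integrals with positive coefficients. So the lattices $\Lambda$ meet the same conjugacy classes of $\mathcal G$ for $i=1$ and $i=2$. Let $r$ be the number of simple factors of $\mathcal G$. The vectors $(\mathrm{tr}\,\mathrm{Ad}\,g_j)_{j\le r}$, for $g$ in these classes, generate a $\mathbb Q$-subalgebra of $\mathbb R^r$. It is $F_i$, embedded by the places where $G_i$ is not compact ([PR] Lemma 2.6). This identifies the fields and these places.

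Put $\mathfrak c_i=G_i/\!/G_i$. At a noncompact place $v$, the given isomorphism induces $\theta_v:\mathfrak c_1\to\mathfrak c_2$ over $F_v$. The maps $\theta_v$ send the image of a lattice element to a rational point independent of $v$. These images are Zariski dense, so $\theta_v$ is defined over $F$ and independent of $v$. Diagram automorphisms act faithfully on $\mathfrak c_1$. Hence $\theta_v$ comes from an inner twist, unique up to inner automorphisms. At a compact place every outer automorphism is defined over $\mathbb R$, so we can choose an isomorphism in the required class. $\square$

### 1.3. Endoscopic data and transfer

Let $G^*$ be the common quasi-split inner form, with roots $\Phi$ and Weyl group $W$. Its dual $\hat G$ is simply connected. The two data have the same Hodge cocharacter $\mu=(\mu_v)_{v|\infty}$ and the same reflex field $E$. Write $\Gamma_F=\mathrm{Gal}(\bar F/F)$.

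Let $S$ be the set of places above a sufficiently large finite set of primes, including the primes $q$ of 1.1. Then $K_i=K_{i,S}\times\prod_{v\notin S}K_{i,v}$ with $K_{i,v}$ hyperspecial. At finite places outside $S$ we identify the pairs $(G_{i,v},K_{i,v})$ by isomorphisms in the inner class of $\psi$. We use Tamagawa measures, with the same local factors for $i=1,2$ outside $S$, and with $K_{i,v}$ of volume $1$. Put $e_i=\mathrm{vol}(K_i)^{-1}\mathbf 1_{K_i}$.

Let $\mathcal E$ be the finite set of elliptic endoscopic data $(H,\mathcal H,s)$ which are unramified outside $S$ and have an anisotropic maximal torus $T_v$ at every real place $v$. We denote a datum by its group $H$. The set $\mathcal E$ contains $G^*$. Since $G^*$ is adjoint, $\ker^1(F,Z(\hat G))=1$, and we take $s\in Z(\hat H)^{\Gamma_F}$. We regard the roots of $H$ as a subset $\Phi_H$ of $\Phi$.

For $H\in\mathcal E$, fix auxiliary data unramified outside $S$, with a $z$-extension $H^\flat\to H$ ([MW] 3.3). For finite $v\notin S$, fix hy3perspecial subgroups $K_v^H$, almost all coming from one integral model. Test functions live on $H^\flat$ and transform by a character of the kernel. We write $\mathbf 1_v$ for the unit.

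At the real places and at the finite places outside $S$, choose the same transfer factors for $G_1$ and $G_2$. At the latter places take the unramified normalisation, so that $\mathbf 1_{K_{i,v}}$ transfers to $\mathbf 1_v$ by the fundamental lemma ([N]). The canonical global factor then determines the product of the factors over $S$ ([LS1] 6.4, [MW] 3.7). Let $\phi_i^H$ be a transfer of the $S$-component of $e_i$ ([W]). We take it to be zero if $H$ is irrelevant for $G_i$ at some place. Put
$$\phi^H=\phi_1^H-\phi_2^H.$$

### 1.4. Hodge types

A *Hodge type* of $H\in\mathcal E$ is a family $\nu=(\nu_v)_{v|\infty}$ with $\nu_v\in X_*(T_v)$ in the $W$-orbit of $\mu_v$. It is a cocharacter of $\mathrm{Res}_{F/\mathbb Q}H$ over $\mathbb C$.

Let $L_\nu$ be the product of those $F$-simple factors of $H_{der}$ which have, at some $v$, a root not orthogonal to $\nu_v$. Put $N_\nu=Z(H)^0L_\nu$. When $\nu$ is fixed we write $L$ and $N$. We denote by $L_v^+$ and $L_S^+$ the images in $N$ of $L_{SC}(F_v)$ and $L_{SC}(F_S)$.

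## 2. Two stabilised formulas

### 2.1. Stable orbital integrals

For semisimple $\delta\in H(F_v)$, let $SO_\delta(h)$ be the stable orbital integral, with Kottwitz signs, at a lift of $\delta$ to $H^\flat(F_v)$. Whether it vanishes does not depend on the lift. We call $\delta$ *equisingular* if $\alpha(\delta)\ne1$ for all $\alpha\in\Phi-\Phi_H$. For such $\delta$ we have ([LS2] 2.4)

(1) $SO_\delta(f^H)$ is a combination, with nonzero coefficients, of the orbital integrals of $f$ over the finitely many classes matching $\delta$.

The stable class of $\delta\in N(F_v)$ is contained in $\delta L_v^+$. Up to a positive factor, $SO_\delta(h)$ is a stable orbital integral of the restriction of $h$ to the preimage of $N$. At a singular element it is the constant term of the germ expansion along an elliptic torus of the centraliser ([K3] §3). Hence

(2) if $SO_\delta(h)=0$ for a dense set of $N$-regular elements $\delta$ of a coset of $L_S^+$ in $N(F_S)$, then it vanishes at all semisimple elements of this coset.

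The same expansion, applied to $H$ and combined with the compactness of $K_{i,S}$, gives

(3) if $SO_\delta(\phi_i^H)\ne0$, then $\delta$ has the same image in $\mathfrak c_i(F_S)$ as an element of $K_{i,S}$.

Finally,

(4) if $v\notin S$ is finite and $\delta\in N(F_v)\cap K_v^H$ is regular in $N$, then $SO_\delta(\mathbf 1_v)\ne0$.

Indeed, the derived groups of the centralisers are normal in the quasi-split group $H^\flat$, so all the signs are $1$. Moreover $\mathbf 1_v$ takes at most one nonzero value on a coset of $H^\flat_{der}(F_v)$.

### 2.2. The geometric side, class by class

Let $\gamma\in G^*(F)$ be semisimple and elliptic, with connected centraliser $I$. Let $T_{i,\gamma}(f)$ be the contribution to the trace formula for $G_i$ of the elements geometrically conjugate to $\gamma$. Put $\mathfrak K(\gamma)=Z(\hat I)^{\Gamma_F}/Z(\hat G)^{\Gamma_F}$. Then ([K2] §9, [La])
$$(1)\qquad T_{i,\gamma}(f)=\tau(G^*)\sum_{\kappa\in\mathfrak K(\gamma)}SO_{\delta_\kappa}(f^{H_\kappa}).$$
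Here $\tau$ is the Tamagawa number and the transfer uses the canonical global factor. For $\kappa=1$, the pair $(H_\kappa,\delta_\kappa)$ is $(G^*,\gamma)$. If $\gamma$ is the image of an equisingular $\delta\in H(F)$ and $\kappa$ is the class of $s$, the pair is $(H,\delta)$.

Let $f_\infty\in C_c^\infty(\mathcal G)$. View it as a function on $G_i(F_\infty)$ which is invariant under $\mathcal C_i$ and supported in the identity component. Then
$$(2)\qquad T_{1,\gamma}(f_\infty\otimes e_1)=T_{2,\gamma}(f_\infty\otimes e_2).$$
Indeed, the two full traces agree by (Hyp), and each involves finitely many points of $\mathfrak c_i(F)$. Multiplying $f_\infty$ by a smooth function on $\mathfrak c_i(F_v)$, for one noncompact place $v$, isolates any one of them.

### 2.3. The trace of Frobenius

Let $p$ be a prime not below $S$ which splits completely in $F$, in $E$ and in the splitting fields of all $H\in\mathcal E$. Let $\mathfrak p$ be a place of $E$ above $p$, and let $\ell\ne p$. The main theorem of [KSZ], which establishes the formula of [K4], says that for $m$ large
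$$(1)\qquad \sum_j(-1)^j\,\mathrm{tr}\big(\mathrm{Fr}_{\mathfrak p}^m\mid H^j(Sh_{i,\bar{\mathbb Q}},\mathbb Q_\ell)\big)=\sum_{H\in\mathcal E}\sum_\delta c(H,\delta)\,SO_\delta(h_\infty\otimes h_{p,m}\otimes\phi_i^H\otimes\mathbf 1^{S,p}).$$
Here $\delta$ runs over the elliptic semisimple stable classes of $H(F)$. The constants $c(H,\delta)$ do not depend on $i$. Data outside $\mathcal E$ contribute zero.

The functions $h_\infty$ and $h_{p,m}$ are defined from the local groups, the local Shimura data and the local transfer factors. By 1.2 and 1.3, they do not depend on $i$ either. We need two of their properties ([K4] §7, [KSZ]):

(2) $SO_\delta(h_\infty)=0$ unless $\delta$ is elliptic at every real place;

(3) $h_{p,m}$ is spherical, and its Satake transform involves only cocharacters lying above $\pm m\nu$, with $\nu$ a Hodge type.

## 3. Separation of the endoscopic terms

We fix $H\in\mathcal E$.

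### 3.1. Root systems

**Lemma.** *(i) We have $Z(\hat H)^{\Gamma_F}=\{1,s\}Z(\hat G)^{\Gamma_F}$.*

*(ii) There is a Hodge type $\nu$ with $L_\nu\ne1$.*

*(iii) If $L_\nu\ne1$, every root in $\Phi$ orthogonal to all roots of $L_\nu$ belongs to $\Phi_H$.*

Proof. We may assume $H\ne G^*$. Complex conjugation acts on $\hat T_v$ by inversion, so every element of $Z(\hat H)^{\Gamma_F}$ has square $1$. In the standard representation of $\hat G$, the element $s$ is therefore given by a vector of signs. It divides the coordinates into two blocks, of sizes $a$ and $b$. The possibilities are as follows.

| $\Phi$ | $\Phi_H$ | conditions |
|---|---|---|
| $A_{n-1}$ | $A_{a-1}\times A_{b-1}$ | $a,b\ge1$, $n\ge3$ |
| $B_n$ | $B_a\times B_b$ | $a,b\ge1$ |
| $C_n$ | $D_a\times C_b$ | $a\ge2$ even, $b\ge0$ |
| $D_n$ | $D_a\times D_b$ | $a\ge2$ even, $b\ge1$ |

In the last two lines $a$ is even because a lift to the spin group has square $(-1)^a$.

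The sign vector of any element of $Z(\hat H)^{\Gamma_F}$ is constant on each block. In type $C_n$ it equals $1$ on the second block. This gives (i).

The set $\Phi_H$ is not empty, and $W\mu_v$ spans $X_*(T_v)_{\mathbb Q}$ when $\mu_v\ne0$. This gives (ii).

The table shows that the roots orthogonal to an irreducible component of $\Phi_H$ lie in $\Phi_H$, with one exception: the component $C_b$ in type $C_n$. In that type, a nonzero $\nu_v$ has the form $(\pm\frac12,\dots,\pm\frac12)$. It pairs nontrivially with one of the roots $e_1\pm e_2$ of $D_a$. So $L_\nu$ contains a component of $D_a$, and (iii) holds in this case too. $\square$

For the rest of the section, we fix $\nu$ with $L\ne1$.

### 3.2. A real torus

For each $F$-simple factor $L_j$ of $L$, choose a real place $v_j$ and a root $\alpha_j$ of $L_j$ at $v_j$ with $\langle\alpha_j,\nu_{v_j}\rangle=1$.

Fix a real place $v$. Identify $T_v$ with a compact maximal torus of $G_{i,v}$ in such a way that $\nu_v$ becomes the Hodge cocharacter of a point of $X_i$. This is possible because every Weyl element of a compact torus is defined over $\mathbb R$. The roots $\alpha_j$ with $v_j=v$ become noncompact roots of $G_{i,v}$.

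These roots are pairwise orthogonal. The sum of two of them is not a root, since $\nu_v$ is minuscule. By reflection, neither is their difference. The Cayley transform therefore gives a maximal torus of $G_{i,v}$ which is $T_v$ twisted by the product of the reflections $s_{\alpha_j}$. As $H$ is quasi-split, the same twist occurs as a maximal torus $T'_v$ of $H_v$ ([K1] Corollary 2.2). Thus

(1) $T'_v$ transfers to $G_{i,v}$.

Put $T'_\infty=\prod_vT'_v(F_v)^0$. The coroots $\check\alpha_j$ of these tori are defined over $\mathbb R$. Put $a_t=\prod_j\check\alpha_j(e^t)\in L_{SC}(F_\infty)$. We have

(2) for nonempty open sets $V_1,V_2\subset L_{SC}(\mathbb A_F)$ and $t$ large, $V_1a_tV_2$ meets $L_{SC}(F)$.

Indeed, by strong approximation, a noncompact simple real factor of $L_{j,SC}$ fixes only the constants in $L^2(L_{j,SC}(F)\backslash L_{j,SC}(\mathbb A_F))$. By the Howe–Moore theorem ([HM]), the flow $a_t$ is mixing on each of these quotients. So it is mixing on their product, which gives (2).

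Let $M$ be the centraliser of the flow in $N(F_\infty)$, and let $m_0\in M$. We need the usual closing lemma:

(3) if $x\in N(F_\infty)$ is close enough to $m_0$ and $t$ is large, then $xa_t$ is conjugate to $m'a_t$, with $m'\in M$ as close to $m_0$ as we wish.

To see this, let $P^\pm=MU^\pm$ be the opposite parabolic subgroups defined by the flow. The element $xa_t$ contracts a small neighbourhood of the base point of $N(F_\infty)/P^+$. Its inverse does the same for $P^-$. The two fixed points provide $h$ near $1$ with $h^{-1}xa_th\in M$. Write $h^{-1}x=m_1u_1^-u_1^+$ and $h=u_2^+u_2^-m_2$. Since $P^-\cap U^+=1$, we get $h^{-1}xa_th=m_1m_2a_t$. This proves (3).

### 3.3. Generic integral elements

We call $\delta\in N(F)$ *admissible* if $\delta\in N(F_\infty)^0$ and $\delta L_v^+$ meets $K_v^H$ for every finite $v\notin S$.

**Lemma.** *Let $\delta$ be admissible and let $\Omega$ be a nonempty open subset of $\delta L_S^+$. There is $\delta'\in N(F)\cap\Omega$, regular semisimple in $N$, such that:*

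*(a) $\delta'\in K_v^H$ for all finite $v\notin S$;*

*(b) $\delta'$ is conjugate in $H(F_\infty)$ to an element of $T'_\infty$;*

*(c) $\delta'$ is equisingular, its image $\gamma\in G^*(F)$ is elliptic with connected centraliser, and $\mathfrak K(\gamma)$ consists of the classes of $1$ and $s$.*

Proof. Over $\bar F$ we have $\delta L=zL$ with $z\in Z(H)^0$. Let $T_L$ be a maximal torus of $L$. Its pointwise fixer in $W$ is generated by the reflections in the roots orthogonal to $L$. By 3.1(iii) these roots belong to $\Phi_H$, so they are trivial on $zT_L$.

Call an element of $zL$ *generic* if it is conjugate to a point of $zT_L$ whose stabiliser in $W$ is exactly this fixer. This is a nonempty Zariski open condition. A generic element is regular in $N$ and equisingular, and its image in $G^*$ has connected centraliser.

We look for $\delta'=\delta\lambda$ with $\lambda\in L_{SC}(F)$. For each conjugacy class $c$ of the Weyl group $W_L$, choose a separate large place $w\notin S$ which splits completely in the splitting field of $H$. Let $T_c$ be a maximal torus of $N$ over $\mathfrak o_w$ with Frobenius class $c$. By Lang's theorem, $N(\mathfrak o_w)$ is the product of $T_c(\mathfrak o_w)$ and the image of $L_{SC}(\mathfrak o_w)$. So we impose a nonempty open condition on $\lambda_w$ by asking that $\delta\lambda_w$ be generic, lie in $K_w^H$, and be conjugate into $T_c$. Together with (a) and the condition $\delta\lambda_S\in\Omega$, this defines a nonempty open set of finite adelic points of $L_{SC}$.

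Since $\delta\in N(F_\infty)^0$, there is an $N$-regular element $m_0\in T'_\infty$ in the coset of $\delta$ under $L_{SC}(F_\infty)$. By 3.2(2), we can satisfy all the finite conditions and also have $\delta'_\infty=xa_ty$, with $x$ near $m_0$, $y$ near $1$ and $t$ large. By 3.2(3), $\delta'_\infty$ is conjugate to $m'a_t$ with $m'\in M$ near $m_0$. As $m_0$ is regular, $m'$ is $M$-conjugate into $T'_\infty$. This gives (b).

It remains to compute $\mathfrak K(\gamma)$. The image $\gamma$ exists because maximal tori of $H$ transfer to $G^*$. Let $T$ be a maximal $F$-torus of $H$ containing $\delta'$ whose components in the other simple factors lie in Borel subgroups defined over $F$. Over the splitting field of $H$, the Galois group acts on $\hat T$ through a subgroup of $W_L$. This subgroup meets every conjugacy class, so it is $W_L$.

Let $u\in Z(\hat I)^{\Gamma_F}\subset\hat T$. It is killed by the coroots of $I$, which are those of the factors of $H$ outside $L$. It is also fixed by $s_\alpha$ for every root $\alpha$ of $L$. The cocharacter $\alpha$ of $\hat T$ is injective, because $\hat G$ is simply connected. Hence $\check\alpha(u)=1$. It follows that $Z(\hat I)^{\Gamma_F}=Z(\hat H)^{\Gamma_F}$. This group is finite, so $\gamma$ is elliptic, and 3.1(i) gives (c). $\square$

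### 3.4. A vanishing result

**Proposition.** *If $\delta\in N(F)$ is admissible, then $SO_\epsilon(\phi^H)=0$ for every semisimple $\epsilon\in\delta L_S^+$.*

Proof. By 2.1(2), it suffices to treat the elements $\delta'$ of Lemma 3.3.

By 3.3(b) and 3.2(1), $\delta'$ matches an element of $G_i(F_\infty)^0$. At a compact place there is only one matching class. At the other places, choose a nonnegative function whose support meets exactly one matching class. By 2.1(1), we obtain $f_\infty$ as in 2.2 with $SO_{\delta'}(f_\infty^H)\ne0$. By 2.1(4),
$$B=SO_{\delta'}(f_\infty^H\otimes\mathbf 1^S)\ne0.$$

Suppose first that $H=G^*$. Then $\mathfrak K(\gamma)$ is trivial. Relations 2.2(1) and (2) give $B\cdot SO_{\delta'}(\phi^{G^*})=0$, which proves the proposition for $G^*$.

Now let $H\ne G^*$. The same relations give
$$(1)\qquad A\cdot SO_\gamma(\phi^{G^*})+B\cdot SO_{\delta'}(\phi^H)=0,$$
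where $A=SO_\gamma(f_\infty^{G^*}\otimes\mathbf 1^S)$. Assume $A\ne0$. Then $\gamma$ is stably conjugate into $K_v^{G^*}$ for every finite $v\notin S$. By 3.3(b), it is also stably conjugate to an element of $G^*(F_\infty)^0$. Stable conjugacy preserves cosets of the image of $G^*_{SC}(F_v)$, so $\gamma$ is admissible for $G^*$. By the first case, $SO_\gamma(\phi^{G^*})=0$.

Thus the first term of (1) always vanishes, and so does the second. $\square$

## 4. The zeta function

### 4.1. A class group

Let $H\in\mathcal E$, and let $\nu$ be a Hodge type with $L\ne1$. The function $\phi^H$ is invariant under an open subgroup of $Z(H^\flat)^0(F_S)$. Let $U$ be its image in $Z(H)^0(F_S)$. Put
$$\mathcal U=N(F_\infty)^0\times UL_S^+\times{\prod_{v\notin S}}'\,(K_v^H\cap N(F_v))L_v^+.$$
This open subgroup of $N(\mathbb A_F)$ contains all commutators. By the finiteness of class numbers, $C=N(\mathbb A_F)/N(F)\mathcal U$ is a finite abelian group.

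**Lemma.** *There is a finite extension $F'/F$ such that $N(F_v)\to C$ is trivial for every finite place $v$ which splits completely in $F'$.*

Proof. Let $T$ be a maximal $F$-torus of $N$, with splitting field $F_T$. If $v$ splits completely in $F_T$, then $N(F_v)=T(F_v)L_v^+$, and $T(F_v)$ is the norm of $T(F_{T,w})$ for $w|v$. The norm gives a continuous homomorphism
$$T(\mathbb A_{F_T})/T(F_T)\to C.$$
Its source is a product of idele class groups of $F_T$. By class field theory, it is trivial at the places which split completely in a suitable finite abelian extension $F'$ of $F_T$. $\square$

### 4.2. The main theorem

**Theorem.** *Let $Sh_1$ and $Sh_2$ be as in 1.1, and assume (Hyp). They have the same reflex field $E$. There is a finite extension $E'/E$ such that, for all $j$ and $\ell$, the representations of $\mathrm{Gal}(\bar{\mathbb Q}/E')$ on*
$$H^j(Sh_{1,\bar{\mathbb Q}},\mathbb Q_\ell)\quad\text{and}\quad H^j(Sh_{2,\bar{\mathbb Q}},\mathbb Q_\ell)$$
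*have isomorphic semisimplifications. In particular, the zeta functions of the two varieties over $E'$ have the same factor at every place where both have good reduction.*

Proof. Let $E'$ be a Galois number field containing $E$, $F$, the splitting fields of all $H\in\mathcal E$, and the finitely many fields $F'$ of 4.1. Let $p\ne\ell$ be a prime which splits completely in $E'$ and is not below $S$.

Subtract the formulas 2.3(1) for $i=1$ and $i=2$. We claim that every term of the difference vanishes. Suppose on the contrary that
$$(1)\qquad SO_\delta(h_\infty)\,SO_\delta(h_{p,m})\,SO_\delta(\phi^H)\,SO_\delta(\mathbf 1^{S,p})\ne0$$
for some $H$ and $\delta$. We first prove

(2) there is a Hodge type $\nu$ with $L_\nu\ne1$ and $\delta\in N_\nu(F)$.

Consider the algebraic numbers $\alpha(\delta)$, for $\alpha\in\Phi$. They have absolute value $1$ at the archimedean places, by 2.3(2). They are units at all finite places prime to $p$, by 2.1(3) and the last factor of (1). They generate a torsion-free group, by 2.1(3) and neatness. Since $\Phi$ generates the character lattice, the Zariski closure of the group generated by $\delta$ is connected.

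By 2.3(3) and the triangularity of the Satake transform, $h_{p,m}$ is supported on double cosets of cocharacters dominated, in $H$, by some $\pm m\nu$. So there is a Hodge type $\nu$ with the following property: the image of $\delta$ in each $F$-simple factor of $H_{AD}$ outside $L_\nu$ is bounded above $p$. For a root $\alpha$ of such a factor, $\alpha(\delta)$ is a root of unity by Kronecker's theorem, hence equal to $1$.

Thus $\delta$ lies in the kernel of the projection onto these factors. By connectedness, it lies in the identity component $N_\nu$ of that kernel. If $L_\nu=1$, then $N_\nu=Z(H)^0$, and we replace $\nu$ by the type provided by 3.1(ii). This proves (2).

Fix this $\nu$. At each real place $\delta$ lies in a compact torus of $N$, so $\delta\in N(F_\infty)^0$. At a finite place $v\notin S$ prime to $p$, a stable conjugate of $\delta$ lies in $K_v^H$, so $\delta L_v^+$ meets $K_v^H$. Only the places above $p$ can prevent $\delta$ from being admissible.

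Let $x\in N(\mathbb A_F)$ have component $\delta$ above $p$ and $1$ elsewhere. By Lemma 4.1, $x=\eta u$ with $\eta\in N(F)$ and $u\in\mathcal U$. The element
$$\delta_0=\eta^{-1}\delta=ux^{-1}\delta$$
is admissible. Moreover $\delta\in U\delta_0L_S^+$ in $N(F_S)$. Proposition 3.4 and the definition of $U$ give $SO_\delta(\phi^H)=0$. This contradicts (1) and proves the claim.

The alternating traces of $\mathrm{Fr}_{\mathfrak p}^m$ therefore agree for all large $m$. For almost all $p$, both varieties have good reduction, and Deligne's purity theorem separates the degrees. So $\mathrm{Fr}_{\mathfrak p}$ has the same characteristic polynomial on the two spaces $H^j$. The places of $E'$ above these primes $p$ have density one. The theorems of Chebotarev and Brauer–Nesbitt finish the proof. $\square$

## 5. Riemann surfaces

In this section, *isospectral* refers only to the Laplacian on functions, for the hyperbolic metric.

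### 5.1. Congruence surfaces

Let $B$ be a quaternion division algebra over a totally real field $F$, split at exactly one real place $v_0$. Let $B^1$ be its norm one group. By a *congruence surface* we mean a quotient of the upper half-plane by $\Lambda=B^1(F)\cap K$. Here $K\subset B^1(\mathbb A_{F,f})$ is compact and open, contains $-1$, and is such that $\Lambda/\{\pm1\}$ is torsion-free.

Let $Y_1$ and $Y_2$ be isospectral congruence surfaces. By [Re], they come from the same $F$, $v_0$ and $B$. We may use the same embedding of $B$ in $M_2(\mathbb R)$ for both, since $B^\times$ contains elements of negative norm at $v_0$.

Let $K_1$ and $K_2$ be the two levels. Choose a finite set $S$ of finite places, containing those above $2$ and those where $B$ ramifies, such that $K_i=K_{i,S}\times\prod_{v\notin S}SL_2(\mathfrak o_v)$. Let $e_{i,S}$ be the normalised characteristic function of $K_{i,S}$.

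**Lemma.** *The functions $e_{1,S}$ and $e_{2,S}$ have the same regular stable orbital integrals.*

Proof. Fix a finite place $w\notin S$. Consider the elements $t\in F$ which are integral outside $S$ and satisfy
$$t_{v_0}>2,\qquad |t_v|<2\ \text{ at the other real places},\qquad \mathrm{val}_w(t-2)=1.$$
By strong approximation, they are dense in $F_S$.

By the Selberg trace formula, the two surfaces have the same length spectrum. So the elements of trace $t$ contribute equally to the two trace formulas. This contribution is the sum of a stable term and a $\kappa$-term ([LL]).

The field $F(\sqrt{t^2-4})$ is ramified at $w$. Conjugation by an element of $GL_2(\mathfrak o_w)$ whose determinant is not a norm preserves the test function and changes the sign of the $\kappa$-term. That term therefore vanishes. The factors of the stable term outside $S$ are nonzero and independent of $i$. So the factors at $S$ agree, and we conclude by density. $\square$

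### 5.2. Their Jacobians

**Theorem.** *Isospectral congruence surfaces have isogenous Jacobians.*

Proof. Choose a compact open subgroup $Z_S\subset F_S^\times$ without elements of order $2$. Put $U=\mathfrak o_F^\times\cap Z_S$. By Chevalley's theorem ([Ch]), there is an ideal $\mathfrak m$ prime to $S$ such that every unit congruent to $1$ modulo $\mathfrak m$ is the square of an element of $U$. Put
$$K_i'=Z_SK_{i,S}\times\Big\{g\in\prod_{v\notin S}GL_2(\mathfrak o_v):\det g\equiv1\bmod\mathfrak m\Big\}.$$
Then $B^\times\cap K_i'\subset F^\times\Lambda_i$. So $Y_i$ is a geometric component of the Shimura curve $M_i$ over $F$ attached to $B^\times$ and $K_i'$.

The two groups $K_i'$ have the same reduced norms. Hence the curves $M_i$ have the same number $h$ of components. The group $\Gamma_F$ permutes these transitively.

By Lemma 5.1, the normalised characteristic functions of the groups $Z_SK_{i,S}$ have the same regular orbital integrals on $B^\times(F_S)$. The Weyl integration formula gives $\dim\pi^{K_1'}=\dim\pi^{K_2'}$ for every irreducible admissible representation $\pi$ of the finite adelic group. Now
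$$H^1(M_{i,\bar F},\bar{\mathbb Q}_\ell)=\bigoplus_\pi\pi^{K_i'}\otimes\rho_\pi,$$
where $\rho_\pi$ has dimension $2$ and determinant $\bar{\mathbb Q}_\ell(-1)$ up to a character of finite order ([C]). So these two Galois representations are isomorphic.

To pass to components, we work in the direct limit of the Grothendieck groups of representations of open subgroups of $\Gamma_F$. This is a free abelian group on which $\Gamma_F$ acts by conjugation. There the class of $\rho_\pi$ is either irreducible or equal to $\chi+\chi'$ with $\chi'=\chi^{-1}(-1)$. In the first case it is fixed by $\Gamma_F$. In the second, $\Gamma_F$ preserves $\{\chi,\chi'\}$, and Poincaré duality gives $\chi$ and $\chi'$ the same multiplicity in $H^1(Y_i)$.

So the class of $H^1(Y_i)$ is fixed by $\Gamma_F$, and $[H^1(M_i)]=h[H^1(Y_i)]$. Hence $[H^1(Y_1)]=[H^1(Y_2)]$. Faltings' theorem ([Fa]) gives the isogeny. $\square$

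### 5.3. A counterexample in the general case

**Theorem.** *There are isospectral compact hyperbolic Riemann surfaces $Y_1$ and $Y_2$, defined over $\bar{\mathbb Q}$, whose Jacobians $J_1$ and $J_2$ have endomorphism rings of different ranks. In particular, $J_1$ is not isogenous to any $\mathrm{Aut}(\mathbb C)$-conjugate of $J_2$.*

Proof. We apply Sunada's construction ([Su]) to a group containing an antiholomorphic element.

Let $A=\mathfrak S_{10}$ and let $t_1,\dots,t_5$ be disjoint transpositions. Consider the subgroups of $A\times A$
$$U_1=\{1,\ (t_1t_2t_3t_4,\,t_1t_2),\ (t_1t_2t_3t_5,\,t_1t_3),\ (t_4t_5,\,t_2t_3)\},$$
$$U_2=\{1,\ (t_1t_2t_3t_4,\,t_1t_2),\ (t_1t_2,\,t_1t_2t_3t_4),\ (t_3t_4,\,t_3t_4)\}.$$
Counting transpositions, their nontrivial elements have types $(4,2),(4,2),(2,2)$ and $(4,2),(2,4),(2,2)$ respectively. Let $\chi_i$ be the permutation character on $(A\times A)/U_i$, and let $\sigma$ exchange the two factors. Put $g_1=t_1t_2t_3t_4$ and $g_2=t_1t_2$. Then
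$$(1)\qquad \chi_1+\chi_1^\sigma=2\chi_2,\qquad \chi_1(g_1,g_2)=2\chi_2(g_1,g_2)\ne0.$$

Complete $g_1,g_2$ to a generating family $g_1,\dots,g_n$ of $A$ with product $1$. Choose a prime $p>\max(2n,10)$ which splits in $\mathbb Z[\sqrt{-1}]$, and a prime $\mathfrak p$ above it. By the Chinese remainder theorem, there are Gaussian integers $z_1,\dots,z_n$ in the upper half-plane such that the only congruence modulo $\mathfrak p$ among the $2n$ numbers $z_j,\bar z_j$ is $z_1\equiv\bar z_2$.

Let $Z\to\mathbb P^1$ be a Galois cover with group $A$ and monodromy $g_j$ at $z_j$. It is defined over $\bar{\mathbb Q}$. Let $\bar Z$ be its complex conjugate, and put $Y=Z\times_{\mathbb P^1}\bar Z$. The branch loci are disjoint, so $Y$ is smooth and connected. Its genus is at least $2$, since $A\times A$ acts faithfully on it. The antiholomorphic involution $(x,\bar y)\mapsto(y,\bar x)$ induces $\sigma$. Thus $(A\times A)\rtimes\langle\sigma\rangle$ acts on $Y$ by hyperbolic isometries.

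Every point stabiliser in $A\times A$ lies in one of the two factors, so $U_i$ acts freely. The groups $U_1$ and $U_2$ meet each conjugacy class of the semidirect product in the same number of elements. By Sunada's theorem, the surfaces $Y_i=U_i\backslash Y$ are isospectral. We show

(2) $J_1$ and $J_2$ are not isogenous.

Fix a place of $\bar{\mathbb Q}$ above $\mathfrak p$. The branch points of $Z$ remain distinct there, as do those of $\bar Z$, and $p\nmid|A|$. So both covers have good reduction after a finite extension, with the same inertia groups ([Be]). The fibre product of these models is a model of $Y$.

Its special fibre is irreducible, because a common subcover of the two reductions would be tame and branched over at most one point. The singular points lie above the common branch point and have local equation $u^2=v^2$. These nodes form one orbit under $A\times A$, with stabiliser $\langle g_1\rangle\times\langle g_2\rangle$. Each of $(g_1,1)$ and $(1,g_2)$ exchanges the two branches. The rational character group of the toric part of the reduction of $\mathrm{Jac}(Y)$ is therefore
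$$\mathrm{Ind}_{\langle g_1\rangle\times\langle g_2\rangle}^{A\times A}(\mathrm{sgn}\otimes\mathrm{sgn}).$$
The toric rank of $J_i$ is the dimension of its $U_i$-invariants. Since $\chi_i(g_1,1)=\chi_i(1,g_2)=0$, this dimension is $\frac14(\chi_i(1)+\chi_i(g_1,g_2))$. By (1), the two ranks differ. This proves (2).

The complex conjugate of $Y_1$ is $U_1^\sigma\backslash Y$. The first relation in (1) gives an isogeny $J_1\times\bar J_1\sim J_2^2$ ([KR]). On the Grothendieck group of abelian varieties up to isogeny, $(J,J')\mapsto\mathrm{rank}\,\mathrm{Hom}(J,J')$ is a positive definite form, invariant under $\mathrm{Aut}(\mathbb C)$. The vectors $[J_1]$ and $[\bar J_1]$ have the same length, and $[J_2]$ is their midpoint. They are distinct by (2). Hence
$$\mathrm{rank}\,\mathrm{End}(J_2)<\mathrm{rank}\,\mathrm{End}(J_1).\qquad\square$$

**Bibliography**

[Be] S. Beckmann: *Ramified primes in the field of moduli of branched coverings of curves*, J. Algebra 125 (1989)

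[BPR] C. Bhagwat, S. Pisolkar, C. S. Rajan: *Commensurability and representation equivalent arithmetic lattices*, arXiv:1207.3891

[C] H. Carayol: *Sur les représentations $\ell$-adiques associées aux formes modulaires de Hilbert*, Ann. Sci. ENS 19 (1986)

[Ch] C. Chevalley: *Deux théorèmes d'arithmétique*, J. Math. Soc. Japan 3 (1951)

[Fa] G. Faltings: *Endlichkeitssätze für abelsche Varietäten über Zahlkörpern*, Invent. Math. 73 (1983)

[HM] R. Howe, C. Moore: *Asymptotic properties of unitary representations*, J. Funct. Anal. 32 (1979)

[K1] R. Kottwitz: *Rational conjugacy classes in reductive groups*, Duke Math. J. 49 (1982)

[K2] R. Kottwitz: *Stable trace formula: elliptic singular terms*, Math. Ann. 275 (1986)

[K3] R. Kottwitz: *Tamagawa numbers*, Ann. of Math. 127 (1988)

[K4] R. Kottwitz: *Shimura varieties and $\lambda$-adic representations*, in Automorphic forms, Shimura varieties, and $L$-functions I, Academic Press 1990

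[KM] J. Katz, D. B. McReynolds: *Isospectral congruence manifolds, spectral rigidity, and a converse to Vignéras*, arXiv:2610.39874

[KR] E. Kani, M. Rosen: *Idempotent relations and factors of Jacobians*, Math. Ann. 284 (1989)

[KSZ] M. Kisin, S. W. Shin, Y. Zhu: *The stable trace formula for Shimura varieties of abelian type*, arXiv:2110.05381

[La] J.-P. Labesse: *Stable twisted trace formula: elliptic terms*, J. Inst. Math. Jussieu 3 (2004)

[LL] J.-P. Labesse, R. P. Langlands: *$L$-indistinguishability for $SL(2)$*, Canad. J. Math. 31 (1979)

[LS1] R. P. Langlands, D. Shelstad: *On the definition of transfer factors*, Math. Ann. 278 (1987)

[LS2] R. P. Langlands, D. Shelstad: *Descent for transfer factors*, in The Grothendieck Festschrift II, Birkhäuser 1990

[MW] C. Moeglin, J.-L. Waldspurger: *Stabilisation de la formule des traces tordue VI: la partie géométrique de cette formule*, preprint 2014

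[N] B. C. Ngô: *Le lemme fondamental pour les algèbres de Lie*, Publ. Math. IHÉS 111 (2010)

[PR] G. Prasad, A. S. Rapinchuk: *Weakly commensurable arithmetic groups and isospectral locally symmetric spaces*, Publ. Math. IHÉS 109 (2009)

[PRa] D. Prasad, C. S. Rajan: *On an archimedean analogue of Tate's conjecture*, J. Number Theory 99 (2003)

[R1] C. S. Rajan: *On isospectral arithmetical spaces*, Amer. J. Math. 129 (2007)

[R2] C. S. Rajan: *Some questions on spectrum and arithmetic of locally symmetric spaces*, arXiv:1010.5411

[Re] A. W. Reid: *Isospectrality and commensurability of arithmetic hyperbolic 2- and 3-manifolds*, Duke Math. J. 65 (1992)

[Su] T. Sunada: *Riemannian coverings and isospectral manifolds*, Ann. of Math. 121 (1985)

[W] J.-L. Waldspurger: *Le lemme fondamental implique le transfert*, Compositio Math. 105 (1997)
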